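\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Isom}{\operatorname{Isom}(\Z)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\title[Continuous orbit equivalence rigidity by counting]{A counting proof of continuous orbit equivalence rigidity for the infinite dihedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Jiang's theorem that continuously orbit equivalent minimal actions of the infinite dihedral group on an infinite compact Hausdorff space are conjugate. The conjugacy is obtained by counting points in half-lines. We also show, using circle rotations, that rigidity fails for every infinite virtually cyclic group other than the integers and the infinite dihedral group.
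\end{abstract}

\maketitle

\section{introduction}

Let a countable group $G$ act on a compact Hausdorff space in two ways. The actions are continuously orbit equivalent if a homeomorphism matches their orbits with continuous changes of time. They are conjugate if the change of time is a single automorphism of $G$. The rigidity problem, studied for general groups by X.~Li \cite{Li}, asks when the first relation forces the second.

For minimal actions of $\Z$ it does, by the theorem of Boyle and Tomiyama \cite{BT}. For $\Z^2$ it does not \cite{CM, Li}. Y.~Jiang \cite{J} asked what happens for virtually cyclic groups, and obtained one negative and one positive result. The negative result \cite[Theorem 1.2]{J} concerns $\Z\times F$, where $F$ is a non-trivial finite group with trivial center. An extension to all non-trivial finite $F$ is outlined in \cite[Section 5]{J}, where semidirect products are left open. We prove the following more general statement.

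\begin{thm}\label{thm: - result}
Let $G$ be an infinite virtually cyclic group with a non-trivial finite normal subgroup. Then $G$ has two free minimal actions on a finite union of circles that are continuously orbit equivalent but not conjugate.
\end{thm}

Our main purpose is to give a simpler proof of the positive result.

\begin{thm}[{Jiang \cite[Theorem 1.3]{J}}]\label{thm: + result}
If two minimal actions of the infinite dihedral group $D_\infty$ on an infinite compact Hausdorff space are continuously orbit equivalent, then they are conjugate.
\end{thm}

To our knowledge, the original proof is the only one in the literature. It applies the Benjamini--Shamov theorem on bi-Lipschitz bijections of $\Z$ \cite{BS} to extract a bounded cocycle over the subgroup $\Z\subset D_\infty$, and untwists this cocycle by the Gottschalk--Hedlund theorem \cite{GH}. It then recovers the reflections, in two separate arguments according to whether $\Z$ acts minimally.

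We use neither of these theorems, and we treat all elements of $D_\infty$ at once. Since $D_\infty$ acts simply transitively on $\Z$ by isometries, the orbit cocycle $c$ gives Lipschitz bijections $f_x$ of $\Z$ such that
\[f_{gx}=c(g,x)\,f_x\,g^{-1}.\]
By counting points in half-lines, we attach to each Lipschitz bijection $f$ a canonical isometry $\overline f$. Because it is canonical, the identity remains true with bars on both sides. It then says that $c$ is cohomologous to an automorphism of $D_\infty$.

The ingredients have precedents. Comparing half-orbits with finite symmetric difference is the idea of Katznelson's proof of Belinskaya's theorem, presented in \cite[Appendix A]{CJLT}; see \cite{De, Sl} for recent uses. The same count underlies the index map on topological full groups \cite{GPS}. The observation that a Lipschitz bijection has constant sign near each end is familiar from \cite{BT, BS, J}. Untwisting a cocycle by an equivariant map to an isometry group is in the spirit of Furman's work on measure equivalence \cite{Fu}. What we add is a form of the count that respects reflections as well as translations. For Theorem \ref{thm: - result}, we borrow from Cortez and Medynets \cite[Theorem 3.3]{CM} the use of isomorphic subgroups of equal finite index to produce orbit equivalences.

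Section \ref{section: preliminaries} contains definitions and two standard facts, with proofs. The isometry $\overline f$ is constructed in Section \ref{section: straightening}. Theorems \ref{thm: - result} and \ref{thm: + result} are proved in Subsections \ref{subsection: -part} and \ref{subsection: +part}, which are independent of each other. Section \ref{section: remarks} records some consequences.

\section{preliminaries}\label{section: preliminaries}

\subsection{Cocycles and continuous orbit equivalence}
Groups are discrete and act by homeomorphisms on compact Hausdorff spaces. An action is \emph{minimal} if every orbit is dense. It is \emph{topologically free} if no element $g\neq e$ fixes a non-empty open set pointwise.

\begin{definition}
Two actions $\alpha,\beta$ of $G$ on $X$ are \emph{conjugate} if there are a homeomorphism $\phi$ of $X$ and an automorphism $\sigma$ of $G$ with $\phi\alpha_g=\beta_{\sigma(g)}\phi$ for all $g\in G$. They are \emph{continuously orbit equivalent} if, after $\beta$ is transported by a homeomorphism of $X$, there are continuous maps $c,c': G\times X\to G$ with
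\begin{equation}\label{eq: coe}
\alpha_g(x)=\beta_{c(g,x)}(x),\qquad \beta_g(x)=\alpha_{c'(g,x)}(x)
\end{equation}
for all $g\in G$ and $x\in X$.
\end{definition}

These are the notions used in \cite{J}. Transporting $\beta$ does not change its conjugacy class, so we always assume \eqref{eq: coe}. The next lemma is in \cite[Lemmas 2.8 and 2.10]{Li}.

\begin{lem}\label{lem: cocycle}
If $\alpha$ and $\beta$ are topologically free, then
\[c(hg,x)=c(h,\alpha_g(x))\,c(g,x)\]
for all $g,h\in G$ and $x\in X$, and each $c(\cdot,x)$ is a bijection of $G$.
\end{lem}

\begin{proof}
Suppose $p,q: X\to G$ are continuous and $\beta_{p(x)}(x)=\beta_{q(x)}(x)$ for all $x$. Since $p$ and $q$ are locally constant, topological freeness gives $p=q$. By \eqref{eq: coe}, this applies to the two sides of the stated identity. It also gives $c(c'(g,x),x)=g$. By symmetry, $c'(c(g,x),x)=g$.
\end{proof}

\subsection{The infinite dihedral group}\label{subsection: dihedral}
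Let $\Isom$ be the group of maps $n\mapsto\pm n+k$ of $\Z$, where $k\in\Z$. We realize $D_\infty$ as the subgroup generated by $n\mapsto n+2$ and $n\mapsto 1-n$. Its elements are the translations $n\mapsto n+2k$ and the reflections $n\mapsto 2k+1-n$. Thus \emph{$D_\infty$ has index two in $\Isom$ and acts simply transitively on $\Z$.}

The following fact is also known; see \cite[Section 2]{J} and \cite[Proposition 2.8]{OS}.

\begin{lem}\label{lem: topologically free}
Every minimal action of $D_\infty$ on an infinite compact Hausdorff space $X$ is topologically free.
\end{lem}

\begin{proof}
All orbits are infinite. A non-trivial translation generates a subgroup of finite index, so it fixes no point. Hence no point is fixed by two distinct reflections.

Suppose a reflection $r$ fixes a non-empty open set $U$ pointwise. If $x,gx\in U$, then $r$ and $g^{-1}rg$ both fix $x$, so they are equal. This forces $g\in\{e,r\}$, and so $gx=x$. Thus $U$ meets each orbit at most once. But finitely many translates of $U$ cover $X$, so all orbits are finite, a contradiction.
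\end{proof}

\section{straightening Lipschitz bijections of $\Z$}\label{section: straightening}

A \emph{half-line} is a subset of $\Z$ of the form $\{n: n\geq k\}$ or $\{n: n\leq k\}$, for example $\N=\{0,1,2,\dots\}$. The group $\Isom$ acts simply transitively on the set of half-lines.

For $A,B\subset\Z$, write $A\approx B$ if the function $1_A-1_B$ has finite support and sum zero. This is an equivalence relation, and it is preserved by bijections of $\Z$. Distinct half-lines are never equivalent, since they are either strictly nested or have infinite symmetric difference.

\begin{lem}\label{lem: straightening}
Let $f:\Z\to\Z$ be an $M$-Lipschitz bijection. There is a unique $\overline f\in\Isom$ such that
\begin{equation}\label{eq: balance}
f^{-1}(H)\approx \overline f^{\,-1}(H)\quad\text{for every half-line $H$.}
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] $\overline{\gamma f\delta}=\gamma\,\overline f\,\delta$ for all $\gamma,\delta\in\Isom$;
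\item[(ii)] there is a finite set $J\subset\Z$ such that $\overline{f'}=\overline f$ for every $M$-Lipschitz bijection $f'$ that agrees with $f$ on $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an interval $J=[-R,R]$ of integers whose image under $f$ contains every integer in $[-M,M]$. If $|n|>R$, then $|f(n)|>M$ by injectivity, so $f(n-1)$, $f(n)$ and $f(n+1)$ have the same sign. Hence $f$ has constant sign on each of $[R,\infty)$ and $(-\infty,-R]$. The two signs are opposite because $f$ is onto.

So $f^{-1}(\N)$ is the union of one of the two half-lines forming $\Z\setminus J$ and a subset $S$ of $J$. Extending that half-line by $|S|$ points gives a half-line $H_0\approx f^{-1}(\N)$. Let $\overline f$ be the isometry taking $H_0$ to $\N$. It is the only isometry that satisfies \eqref{eq: balance} for $H=\N$.

The relation \eqref{eq: balance} survives when $H$ is replaced by its complement. It also survives when a point is added to or removed from $H$, since then each side gains or loses exactly one point. Every half-line is reached from $\N$ by such moves, so \eqref{eq: balance} holds for all $H$.

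For (i), apply \eqref{eq: balance} to $\gamma^{-1}(H)$, take images under $\delta^{-1}$, and use uniqueness. For (ii), the same $J$ serves for $f'$, and $H_0$ was determined by $S$ and the sign of $f(R)$, hence by $f|_J$.
\end{proof}

\section{proofs}\label{section: proofs}

\subsection{Non-rigidity part}\label{subsection: -part}

\begin{proof}[Proof of Theorem \ref{thm: - result}]
Let $F$ be a non-trivial finite normal subgroup of $G$, and fix $e\neq u\in F$. Let $W=\langle w\rangle$ be an infinite cyclic normal subgroup of finite index $m$. Every $m$-th power in $G$ lies in $W$. Put
\[a=w^m,\qquad b=w^mu.\]
Since $W\cap F=\{e\}$, we have $b\notin W$, so $b$ is not an $m$-th power. The elements $a$ and $b$ have the same image in $G/F$, and this image has infinite order. Hence $\langle a\rangle$ and $\langle b\rangle$ are infinite cyclic subgroups of the same finite index $N=|F|\cdot[G:\langle a\rangle F]$.

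Choose left coset representatives $p_1,\dots,p_N$ for $\langle a\rangle$ and $q_1,\dots,q_N$ for $\langle b\rangle$, with $q_1=e$. For fixed $i$, each element of $G$ is uniquely of the form $p_ja^np_i^{-1}$, and also uniquely of the form $q_jb^nq_i^{-1}$. Fix an irrational number $\theta$, and define the two induced actions on $\{1,\dots,N\}\times\R/\Z$ by
\[\alpha_{p_ja^np_i^{-1}}(i,y)=(j,y+n\theta)=\beta_{q_jb^nq_i^{-1}}(i,y).\]
Both are free and minimal because $\theta$ is irrational. The same formula gives maps $c,c'$ as in \eqref{eq: coe}. They do not depend on $y$, so they are continuous.

Under $\alpha$, the stabilizer of the $i$-th circle is $p_i\langle a\rangle p_i^{-1}$, which consists of $m$-th powers. Homeomorphisms permute the circles and automorphisms preserve $m$-th powers. So in any action conjugate to $\alpha$, the stabilizer of each circle consists of $m$-th powers. This fails for $\beta$, because $\beta_b$ preserves the first circle.
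\end{proof}

\subsection{Rigidity part}\label{subsection: +part}

\begin{proof}[Proof of Theorem \ref{thm: + result}]
Let $G=D_\infty\subset\Isom$, and let $\alpha,\beta$ be minimal actions on $X$ satisfying \eqref{eq: coe}. Write $gx$ for $\alpha_g(x)$. By Lemmas \ref{lem: topologically free} and \ref{lem: cocycle}, $c$ satisfies the cocycle identity and each $c(\cdot,x)$ is a bijection.

\medskip
\noindent\textbf{Step 1: reading the cocycle on $\Z$.}
Since $G$ acts simply transitively on $\Z$, the formula
\[f_x\big(h^{-1}(0)\big)=c(h,x)^{-1}(0)\qquad(h\in G)\]
defines a bijection $f_x$ of $\Z$. It fixes $0$, and $x\mapsto f_x(n)$ is locally constant for each $n$. Evaluating the identity $c(h,gx)^{-1}=c(g,x)\,c(hg,x)^{-1}$ at $0$ gives
\begin{equation}\label{eq: f}
f_{gx}=c(g,x)\,f_x\,g^{-1}.
\end{equation}
By compactness, there is $M$ with $|f_x(\pm1)|\leq M$ for all $x$. Given $n\in\Z$, choose $g\in G$ with $g(n)=0$. Then $g(n+1)=\pm1$, and \eqref{eq: f} gives
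\[|f_x(n+1)-f_x(n)|=|f_{gx}(\pm1)-f_{gx}(0)|\leq M.\]
So every $f_x$ is $M$-Lipschitz.

\medskip
\noindent\textbf{Step 2: straightening.}
By Lemma \ref{lem: straightening}, the map $x\mapsto\overline{f_x}\in\Isom$ is locally constant, and \eqref{eq: f} becomes
\[\overline{f_{gx}}=c(g,x)\,\overline{f_x}\,g^{-1}.\]
The class of $\overline{f_x}$ in the two-element group $\Isom/G$ is therefore a continuous $\alpha$-invariant function of $x$. By minimality it is constant, say the class of $\gamma$. Put
\[L(x)=\gamma\,\overline{f_x}^{\,-1}\in G,\qquad \sigma(g)=\gamma g\gamma^{-1}.\]
Then $L$ is continuous, $\sigma$ is an automorphism of $G$, and
\begin{equation}\label{eq: untwisted}
L(gx)\,c(g,x)=\sigma(g)\,L(x).
\end{equation}

\medskip
\noindent\textbf{Step 3: the conjugacy.}
This is the standard step behind \cite[Proposition 4.4]{Li}. Define a continuous map $\phi: X\to X$ by $\phi(x)=\beta_{L(x)}(x)$. By \eqref{eq: coe} and \eqref{eq: untwisted},
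\[\phi(gx)=\beta_{L(gx)c(g,x)}(x)=\beta_{\sigma(g)}(\phi(x)).\]
The image of $\phi$ is thus $\beta$-invariant. It meets every $\beta$-orbit, so $\phi$ is onto.

Suppose $\phi(x)=\phi(y)$, and choose $g$ with $c(g,x)=L(y)^{-1}L(x)$. Then $gx=\beta_{c(g,x)}(x)=y$, so \eqref{eq: untwisted} gives $\sigma(g)=e$. Hence $g=e$ and $x=y$. As $X$ is compact Hausdorff, $\phi$ is a homeomorphism, and it conjugates $\alpha$ to $\beta$.
\end{proof}

\section{concluding remarks}\label{section: remarks}

(1) Apart from ensuring topological freeness, minimality was used only to make the class of $\overline{f_x}$ constant. For arbitrary topologically free actions of $D_\infty$ satisfying \eqref{eq: coe}, the two possible classes split $X$ into two clopen sets, invariant under both actions. The proof gives a conjugacy on each, with $\gamma=\mathrm{id}$ on one and $\gamma(n)=-n$ on the other. In particular, Theorem \ref{thm: + result} holds for topologically free, topologically transitive actions.

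(2) Steps 1--3 use only that $G$ has index two in $\Isom$ and acts simply transitively on $\Z$. The group of all translations has these properties too. So the same argument proves the Boyle--Tomiyama theorem for topologically free, topologically transitive actions of $\Z$, and in particular for minimal actions on infinite spaces.

(3) Every infinite virtually cyclic group has a finite normal subgroup with quotient $\Z$ or $D_\infty$ \cite[Lemma 4.1]{Wa}. Combining this with (2) and the two theorems gives a complete answer to \cite[Question 1.1]{J}.

\begin{cor}
Let $G$ be an infinite virtually cyclic group. Continuous orbit equivalence implies conjugacy for all minimal topologically free actions of $G$ on compact Hausdorff spaces if and only if $G\cong\Z$ or $G\cong D_\infty$.
\end{cor}

\end{document}
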